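# Lattice points and values of quadratic forms: a proof by counting at two scales

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the main theorem of Bentkus and Götze on the distribution of values of a real quadratic form at lattice points, including the asymptotic expansion and the explicit remainder. The proof works for $d\ge5$, whereas the original requires $d\ge9$. It therefore also yields Götze's error bound $o(r^{d-2})$ for irrational ellipsoids and the Davenport–Lewis conjecture. The main step is a mean value estimate, which we derive from one pigeonhole inequality by induction on two scales. No large sieve, successive minima, theta series or homogeneous dynamics are used.

## 1. Introduction and results

Let $Q$ be a real symmetric invertible $d\times d$ matrix, and put $Q[x]=\langle Qx,x\rangle$. We normalize $Q$ so that the least modulus of an eigenvalue is $1$, and call the largest modulus $q$. The form is *rational* if some nonzero real multiple of $Q$ has integer entries, and *irrational* otherwise. Put $E_s=\{x\in\mathbb R^d: Q[x]\le s\}$. We write $\operatorname{vol}$ for Lebesgue measure and $\operatorname{vol}_{\mathbb Z}$ for the number of integer points.

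**Theorem 1.1.** *Let $Q$ be positive definite and $d\ge5$. The relation*
$$\sup_{a\in\mathbb R^d}\bigl|\operatorname{vol}_{\mathbb Z}(E_s+a)-\operatorname{vol}E_s\bigr|=o(s^{d/2-1}),\qquad s\to\infty, \tag{1.1}$$
*holds if and only if $Q$ is irrational.*

For diagonal forms the estimate (1.1) goes back to Jarník and Walfisz [JW]. For general forms and $d\ge9$, Bentkus and Götze obtained the bound $\mathcal O(s^{d/2-1})$ in [BG1] and Theorem 1.1 in [BG2]. Götze [G] reached $d\ge5$. Buterus, Götze, Hille and Margulis [BGHM] gave another proof for $d\ge5$, together with its counterpart for indefinite forms. A consequence is the conjecture of Davenport and Lewis [DL].

**Corollary 1.2.** *Let $Q$ be positive definite and irrational, and let $d\ge5$. Then the gaps between consecutive values of $Q[x-a]$, $x\in\mathbb Z^d$, tend to zero at infinity, uniformly in $a$.*

The quantitative statements involve a trigonometric sum. Let $B(r)=[-r,r]^d$, and let $\mu_r$ be the uniform probability measure on $B(r)\cap\mathbb Z^d$. With $\mathrm e\{v\}=\exp\{iv\}$, put
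$$\psi(t)=\psi(t;r)=\sup_{a\in\mathbb R^d}\Bigl|\int\mathrm e\{tQ[x-a]\}\,\mu_r^{*3}(dx)\Bigr|,\qquad \gamma(r,T)=\sup_{1/r\le t\le T}\psi(t;r). \tag{1.2}$$
Our $\gamma(r,T)$ is the quantity $\gamma(r^2,T)$ of [BG2].

**Theorem 1.3.** *Let $Q$ be positive definite, $d\ge5$, $2\le p<d/2$ and $4/d<\beta<1$. For $s,T\ge1$ and $a\in\mathbb R^d$,*
$$\bigl|\operatorname{vol}_{\mathbb Z}(E_s+a)-\operatorname{vol}E_s\bigr|\ll_{d,p,\beta}q^d s^{d/2-1}\Bigl(s^{1-p/2}+\frac1T+\gamma(\sqrt s,T)^{1-\beta}(1+\ln T)\Bigr).$$

These results follow from Theorem 2.1, an asymptotic expansion valid for forms of any signature. It contains the main result of [BG2], namely Theorems 2.1 and 2.2 of that paper.

*Earlier proofs.* In each of the proofs for general forms, the central task is to integrate a sum like $\psi$ with a bound of the exact order $r^{-2}$.

In [BG1] and [BG2] this is done with a "basic inequality" for $\psi(t)\psi(t+\tau)$, taken in [BG2] from a large sieve argument, and a study of the level sets of $\psi$. That method controls $\int\psi^\beta$ for $\beta>8/d$.

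The range $\beta>4/d$ has needed heavier tools. The proof in [G] uses theta series and successive minima. The proof in [BGHM] develops the method of Eskin, Margulis and Mozes [EMM]. It sets up a system of integral inequalities for the heights of sublattices of all ranks, and solves it with spherical functions on $\mathrm{SL}_2(\mathbb R)$. The recent papers [KY] and [NSSU] also rely on that method or its results.

*The present proof.* We keep the outer scheme of [BG2]: Fourier inversion, a cut at $t=1/r$, and extraction of a power of $\gamma$. The steps inside it are as follows.

1. The remainder of the expansion is a convolution with one fixed signed measure having vanishing moments. Bernstein's inequality then handles small $t$, and the individual terms of the expansion need no estimates.
2. Weyl differencing [W] bounds $\psi^2$ by a normalized count of lattice points in a sheared box. We let the two sides of the box vary independently.
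3. The product of the counts at two frequencies is bounded by a product of counts at coarser scales (Lemma 5.2). Ordering frequencies by the size of the count turns this into a contracting recursion, which gives the whole range $\beta>4/d$.
4. Monotonicity of the same counts shows that $\gamma\to0$ for irrational $Q$.

The conclusion of step 3, Theorem 5.1, is essentially the mean value estimate of [BGHM]. What we believe to be new is its proof. Lemma 5.2 is a two-scale version of the basic inequality. It is proved by the standard count of sums and their fibres (cf. [TV]), and it takes the place of the inequality in [EMM] for the sum and intersection of two sublattices. The splitting into a dominant term and bilinear terms is in the spirit of Bourgain and Guth [BoG].

Section 2 states the main result and deduces the results above. Section 3 proves it from the lemmas of Sections 4–6. Section 4 carries out step 1, Section 5 step 3, and Section 6 steps 2 and 4.

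*Notation.* The Euclidean and maximum norms are $|x|$ and $|x|_\infty$, and $[r]$ is the integer part of $r$. Constants implied by $\ll$ and $\mathcal O$ may depend on $d,k,p,\beta$, and on nothing else unless indicated. For measures and densities we write $\widehat\lambda(\xi)=\int\mathrm e\{\langle\xi,x\rangle\}\lambda(dx)$.

## 2. The main result: Deduction of the results of the introduction

Let $0<r\le R$ and $k\in\mathbb N$, and let $\Phi$ be any probability measure on $B(R)$. Let $\chi$ be the $(k+1)$-fold convolution of the uniform distribution on $B(1/2)$. Its density $h$ is even, of class $C^{k-1}$, and supported in $B((k+1)/2)$. Put
$$\mu=\Phi*\mu_r^{*k},\qquad D=\mu*h .$$
Define differential operators with constant coefficients by
$$A_l=\frac1{l!}\int\langle u,\nabla\rangle^l\,\chi(du),\qquad P_0=1,\qquad P_j=\sum_{m\ge1}(-1)^m\sum_{\substack{l_1+\dots+l_m=j\\ l_1,\dots,l_m\ge1}}A_{l_1}\cdots A_{l_m}. \tag{2.1}$$
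Operators of odd index vanish, because $\chi$ is symmetric. By construction, $\sum_jP_j$ is the formal inverse of $\sum_lA_l$. For $a\in\mathbb R^d$ and $0\le j\le k-1$, put
$$F(s)=F(s;a)=\mu\{x:Q[x-a]\le s\},\qquad F_j(s)=\int_{Q[x-a]\le s}P_jD(x)\,dx .$$
When $\Phi$ is uniform on a subset of $B(R)\cap\mathbb Z^d$, these are exactly the functions $F$, $F_0$, $F_j$ of [BG2, (2.10)–(2.15)].

**Theorem 2.1.** *Let*
$$d\ge5,\quad 2\le p<d/2,\quad k\ge p+1,\quad 4/d<\beta<1,\quad 0<r\le R,\quad T\ge1 .$$
*Then, for all $s\in\mathbb R$ and $a\in\mathbb R^d$,*
$$F(s)=\sum_{0\le j<p,\ j\text{ even}}F_j(s)+\mathcal R,$$
*where*
$$|\mathcal R|\ll\frac{q^{d/2}}{r^2T}+q^{p+d/2}\,\frac{(R+|a|)^p}{r^{2p}}+\gamma(r,T)^{1-\beta}(1+\ln T)\,\frac{q^{\beta d/2}}{r^2}. \tag{2.2}$$

Here $p$ need not be an integer, and a supremum over the empty set is $0$.

To recover Theorems 2.1 and 2.2 of [BG2], let $d\ge9$ and take $\beta=8/d$. Since $\gamma\le1\le q$, $R+|a|\le R(1+|a|/r)$ and $1+\ln T\ll_\varepsilon T^\varepsilon$, the bound (2.2) gives
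$$|\mathcal R|\ll_\varepsilon\frac{q^{d/2}}{r^2T}+\frac{R^p}{r^{2p}}\Bigl(1+\frac{|a|}r\Bigr)^pq^{p+d/2}+\gamma(r,T)^{1-8/d-\varepsilon}\,T^\varepsilon\,\frac{q^{d/2}}{r^2},$$
which is their estimate (2.9). Their applications to indefinite forms are deduced from this estimate and from volume computations, which we do not repeat.

*Proof of Theorem 1.3.* After a translation by an integer vector we may assume $|a|_\infty\le1$. Take $r=\sqrt s$, $k=d$, $R=3kr$ and $\Phi=\mu_R$. Then $\mu$ gives the same mass $c=(2[R]+1)^{-d}$ to every integer point of $B(2kr)$. Since $\sum_{m\in\mathbb Z^d}h(x-m)=1$, we have $D=c$ on $B(kr)$. The ellipsoid $E_s+a$ lies in $B(2r)$. Hence
$$F(s)=c\operatorname{vol}_{\mathbb Z}(E_s+a),\qquad F_0(s)=c\operatorname{vol}E_s,\qquad F_j(s)=0\quad(j>0).$$
Now multiply (2.2) by $c^{-1}\ll s^{d/2}$. $\square$

*Proof of Theorem 1.1.* Let $Q$ be irrational. By Lemma 6.1(iii), $\gamma(\sqrt s,T)\to0$ as $s\to\infty$, for each fixed $T$. Apply Theorem 1.3 with some $p>2$, and let first $s$ and then $T$ tend to infinity. This gives (1.1).

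If $Q$ is rational, then $Q[\mathbb Z^d]\subset c\mathbb Z$ for some $c>0$. On the interval $cn\le s\le c(n+\frac12)$ the function $\operatorname{vol}_{\mathbb Z}E_s$ is constant, while $\operatorname{vol}E_s$ increases by $\gg_Q n^{d/2-1}$. So (1.1) fails. $\square$

*Proof of Corollary 1.2.* For fixed $\eta>0$, the shell $E_{s+\eta}\setminus E_s$ has volume $\gg_Q\eta s^{d/2-1}$. By (1.1), all its translates contain integer points once $s$ is large. $\square$

## 3. Proof of Theorem 2.1

Lemma 4.1 provides a real signed measure $\sigma$, with compact support and total mass zero, which depends only on $d,k,p$ and satisfies
$$\mathcal R=\int F(s;a-u)\,\sigma(du). \tag{3.1}$$
In particular $|\mathcal R|\ll1$. This proves (2.2) for $r<1$, because its second term is then at least $1$. From now on let $r\ge1$.

Put
$$f(t;b)=\int\mathrm e\{tQ[x-b]\}\,\mu(dx),\qquad \Delta(t)=\int f(t;a-u)\,\sigma(du).$$
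Since $k\ge3$, the measure $\mu$ is an average of translates of $\mu_r^{*3}$. Therefore
$$|f(t;b)|\le\psi(t)\quad\text{for all }b\in\mathbb R^d,\qquad |\Delta(t)|\ll\psi(t). \tag{3.2}$$

We use a smoothing inequality of Prawitz type [P], and include a proof. Let $\omega$ be the probability density on $\mathbb R$ proportional to $v^{-4}\sin^4(v/4)$. Its Fourier transform is real, even and supported in $[-1,1]$. Its distribution function is
$$H(v)=\frac12+\frac1\pi\int_0^1\widehat\omega(t)\sin(tv)\,\frac{dt}t,$$
and
$$\bigl|\mathbf I\{v\ge0\}-H(v)\bigr|\ll\frac1{1+v^2}\ll\int\frac{\omega(y)\,dy}{1+(v-y)^2}=\int_0^1\widehat\omega(t)e^{-t}\cos(tv)\,dt .$$
Substitute $v=T(s-Q[x-b])$ and integrate with respect to $\mu(dx)$. By (3.2), uniformly in $b$,
$$F(s;b)=\frac12-\frac1\pi\int_0^T\widehat\omega(t/T)\operatorname{Im}\bigl(\mathrm e\{-ts\}f(t;b)\bigr)\frac{dt}t+\mathcal O\Bigl(\frac1T\int_0^T\psi(t)\,dt\Bigr).$$
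Insert this in (3.1). The constant $\frac12$ drops out. Cutting the integrals at $t=1/r$ and using (3.2), we obtain
$$|\mathcal R|\ll\frac1T\int_0^{1/r}\psi(t)\,dt+\int_0^{1/r}|\Delta(t)|\,\frac{dt}t+\int_{1/r}^T\psi(t)\,\frac{dt}t=I_1+I_2+I_3 .$$

In $I_1$ and $I_2$ substitute $v=tr^2$. Lemma 6.1(i) gives $\psi(t)\ll q^{d/2}\min\{1,v^{-d/2}\}$ there. Hence $I_1\ll q^{d/2}/(r^2T)$. With $\vartheta=q(R+|a|)/r^2$, Lemma 4.2 gives
$$I_2\ll q^{d/2}\vartheta^p\int_0^\infty\min\{1,v^{-d/2}\}\,(v+\sqrt v)^p\,\frac{dv}v\ll q^{d/2}\vartheta^p,$$
since $0<p<d/2$. Finally, by Lemma 6.1(ii),
$$I_3\le\gamma(r,T)^{1-\beta}\int_{1/r}^T\psi(t)^\beta\,\frac{dt}t\ll\gamma(r,T)^{1-\beta}(1+\ln T)\,\frac{q^{\beta d/2}}{r^2}.$$
These are the three terms of (2.2). $\square$

## 4. The remainder as a convolution

Define the compactly supported signed measure $\sigma$ by
$$\int\phi\,d\sigma=\phi(0)-\sum_{0\le j<p}\int\phi(u)\,P_jh(u)\,du .$$

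**Lemma 4.1.** *The identity (3.1) holds, and $\int\phi\,d\sigma=0$ for every polynomial $\phi$ of degree less than $p$.*

*Proof.* We have $P_jD=\mu*P_jh$. Thus $\mathcal R$ is the mass that $\mu*\sigma$ gives to the set $\{x:Q[x-a]\le s\}$, which is (3.1).

Let $\phi$ be a polynomial of degree less than $p$, so that $P_j\phi=0$ for $j\ge p$. Integration by parts (only even $j$ occur) and Taylor's formula give
$$\sum_{j<p}\int\phi\,P_jh\,du=\sum_{j\ge0}\int P_j\phi\,d\chi=\sum_{l\ge0}\sum_{j\ge0}(A_lP_j\phi)(0)=\phi(0).\qquad\square$$

**Lemma 4.2.** *Let $R\ge r\ge1$ and $t>0$. With $v=tr^2$ and $\vartheta=q(R+|a|)/r^2$, we have*
$$|\Delta(t)|\ll\psi(t)\,\vartheta^p\,(v+\sqrt v)^p .$$

*Proof.* Put $z=\vartheta(v+\sqrt v)$, and fix $u$ in the support of $\sigma$. For real $\theta$,
$$f(t;a-\theta u)=\mathrm e\{t\theta^2Q[u]\}\,S(\theta),\qquad S(\theta)=\int\mathrm e\bigl\{tQ[x-a]+2t\theta\langle Qu,x-a\rangle\bigr\}\,\mu(dx).$$
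By (3.2), $|S|\le\psi(t)$ on the whole real line. Since $\mu$ is supported in $B(R+kr)$, the frequencies $2t\langle Qu,x-a\rangle$ of $S$ have modulus $\ll tq(R+|a|)\le z$.

Bernstein's inequality says that a bounded function with spectrum in $[-\lambda,\lambda]$ satisfies $\sup|S^{(j)}|\le\lambda^j\sup|S|$. Hence $|S^{(j)}|\ll_j z^j\psi(t)$. For $|\theta|\le1$, the $j$th derivative of $\mathrm e\{t\theta^2Q[u]\}$ is $\ll_j(tq+\sqrt{tq})^j\le z^j$.

Let $n$ be the least integer with $n\ge p$. By Leibniz's rule and Taylor's formula, $f(t;a-u)$ differs from its Taylor polynomial in $u$ of degree $n-1$ by $\mathcal O(z^n\psi(t))$. The measure $\sigma$ annihilates that polynomial. Together with (3.2), this yields $|\Delta(t)|\ll\psi(t)\min\{1,z^n\}\le\psi(t)z^p$. $\square$

## 5. The mean value of a lattice point count

In this section $\Lambda$ is an arbitrary lattice in $\mathbb R^d\times\mathbb R^d$, and no constant depends on $\Lambda$. For $t\in\mathbb R$ and $X,Y>0$, put
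$$N(t;X,Y)=\#\bigl\{(x,y)\in\Lambda:\ |x|_\infty\le X,\ |y-tx|_\infty\le1/Y\bigr\},\qquad \delta(t;X,Y)=X^{-d}N(t;X,Y).$$

**Theorem 5.1.** *Let $\beta>4/d$ and $r\ge\rho>0$. For every interval $J$ of length at most $\rho^{-2}$,*
$$\int_J\delta(t;r,r)^{\beta/2}\,dt\ll r^{-2}\sup_{t\in J}\delta(t;\rho,\rho)^{\beta/2}.$$

We start with a covering remark. Subtracting one lattice point from the others shows that, for cubes $C$ and $C'$ with sides $X$ and $1/Y$ parallel to the axes,
$$\#\{(x,y)\in\Lambda:\ x\in C,\ y-tx\in C'\}\le N(t;X,Y). \tag{5.1}$$
Covering one box by translates of another, we deduce that for all $X,Y,X',Y'>0$,
$$\delta(t;X',Y')\ll\max\{1,X/X'\}^d\max\{1,Y/Y'\}^d\,\delta(t;X,Y). \tag{5.2}$$

**Lemma 5.2.** *If $K\ge1$ and $K\le XY|t-t'|\le2K$, then*
$$\delta(t;X,Y)\,\delta(t';X,Y)\ll K^{-d}\,\delta(t;X/K,Y)\,\delta(t;X,Y/K).$$

*Proof.* Let $U$ and $U'$ be the sets counted by $N(t;X,Y)$ and $N(t';X,Y)$. Consider the addition map on $U\times U'$. A point $(x,y)$ of its image satisfies
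$$|x|_\infty\le2X,\qquad |y-tx|_\infty\le2/Y+|t-t'|X\le4K/Y .$$
If $u_1+u_1'=u_2+u_2'$, then the point $(x,y)=u_1-u_2=u_2'-u_1'$ satisfies both $|y-tx|_\infty\le2/Y$ and $|y-t'x|_\infty\le2/Y$. It follows that
$$|x|_\infty\le\frac4{Y|t-t'|}\le\frac{4X}K .$$
We have thus bounded the size of the image and of every fibre:
$$\#U\cdot\#U'\le N\bigl(t;2X,Y/(4K)\bigr)\,N\bigl(t;4X/K,Y/2\bigr).$$
Remove the numerical factors by (5.2), and divide by $X^{2d}$. $\square$

Repeated use of Lemma 5.2 leads to pairs with $X<1$ or $Y<1$, for which $\delta$ can be large. The following weight pays for those pairs and costs nothing when $X=Y$. For $0<\varepsilon<1$ and $XY\ge1$, let
$$W(X,Y)=\exp\bigl\{w\bigl(\ln(Y/X),\,\varepsilon\ln(XY)\bigr)\bigr\},\qquad w(u,b)=\sqrt{u^2+b^2}-b .$$

**Lemma 5.3.** *We have $W(X,X)=1$ and $W(X,Y)\ge\max\{1,X^{-2},Y^{-2}\}$. For $1<K\le XY$,*
$$K^{-1}\sqrt{W(X/K,Y)\,W(X,Y/K)}\le\max\bigl\{K^{\varepsilon-1},\,(K/(XY))^{\varepsilon^2}\bigr\}\,W(X,Y). \tag{5.3}$$

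*Proof.* The first two claims follow from $w(0,b)=0$ and $w(u,b)\ge\max\{0,|u|-b\}$, for $b\ge0$.

Put $u=\ln(Y/X)$, $z=\ln K$ and $b=\varepsilon\ln(XY/K)$. The function $c\mapsto\sqrt{u^2+c^2}$ is increasing and $1$-Lipschitz for $c\ge0$. Using first the concavity of the square root, and then comparing $c=\sqrt{z^2+b^2}$ with $c=b+\varepsilon z$, we get
$$\frac{w(u+z,b)+w(u-z,b)}2\le\sqrt{u^2+z^2+b^2}-b\le w(u,b+\varepsilon z)+\max\bigl\{\varepsilon z,\ \sqrt{z^2+b^2}-b\bigr\}.$$
Moreover,
$$\sqrt{z^2+b^2}-b\le\frac{z^2}{z+b}=z-\frac{zb}{z+b}\le\max\{\varepsilon z,\ z-\varepsilon b\},$$
as one sees by separating the cases $z/(z+b)\le\varepsilon$ and $z/(z+b)>\varepsilon$. Subtract $z$ and exponentiate to obtain (5.3). $\square$

*Proof of Theorem 5.1.* Replacing $\Lambda$ by its image under $(x,y)\mapsto(x/\rho,\rho y)$ replaces $\delta(t;X,Y)$ by $\rho^d\delta(t/\rho^2;\rho X,\rho Y)$. We may therefore assume $\rho=1$. Put
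$$g=\delta^{\beta/2},\qquad \alpha=\beta d/4>1,\qquad G=\sup_{t\in J}g(t;1,1),$$
and fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)\alpha>1$. Below we choose a power of two $L\ge2$ and a number $\ell\in(0,1]$, both depending only on $d$ and $\beta$.

Since $J$ is a union of $\mathcal O(1/\ell)$ intervals of length at most $\ell$, it suffices to estimate the integral over one such interval $I\subset J$. Call a set *$\eta$-separated* if distinct points in it are at distance at least $\eta$. For $XY\ge1$, define
$$M(X,Y)=\sup\Bigl\{\sum_{t\in S}g(t;X,Y):\ S\subset I\text{ is }(XY)^{-1}\text{-separated}\Bigr\}.$$
Averaging over the translates of $r^{-2}\mathbb Z$ gives $\int_Ig(t;r,r)\,dt\le r^{-2}M(r,r)$. So we have to prove $M(r,r)\ll G$.

*The recursion.* Let $S\subset I$ be $(XY)^{-1}$-separated. Taking every $L$th point, split $S$ into at most $L$ sets that are $L/(XY)$-separated. List one of these sets as $t_1,t_2,\dots$, in order of nonincreasing $g(\,\cdot\,;X,Y)$. At most one of $X,Y$ is less than $1$, so (5.2) and Lemma 5.3 give
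$$g(t_1;X,Y)\ll\max\{1,X^{-2},Y^{-2}\}^\alpha\,G\le G\,W(X,Y)^\alpha .$$

For $i\ge2$, let $t_i^*$ be a point nearest to $t_i$ among $t_1,\dots,t_{i-1}$. For each power of two $K$, put
$$S_K=\{t_i:\ i\ge2,\ K\le XY|t_i-t_i^*|<2K\}.$$
This set is empty unless $L\le K\le\ell XY$. It is $K/(XY)$-separated, because each of its points is at least that far from all earlier points. Hence $S_K$ is admissible in the definitions of both $M(X/K,Y)$ and $M(X,Y/K)$.

By the ordering, $\delta(t_i;X,Y)\le\delta(t_i^*;X,Y)$. Lemma 5.2, raised to the power $\beta/4$, therefore gives
$$g(t;X,Y)\ll K^{-\alpha}\sqrt{g(t;X/K,Y)\,g(t;X,Y/K)},\qquad t\in S_K .$$
Sum over $S_K$ by the Cauchy–Schwarz inequality, then over $K$, and then over the $L$ parts of $S$. With $C=C(d,\beta)$, we obtain
$$M(X,Y)\le CL\,G\,W(X,Y)^\alpha+CL\sum_{L\le K\le\ell XY}K^{-\alpha}\sqrt{M(X/K,Y)\,M(X,Y/K)}. \tag{5.4}$$
Here and below $K$ runs over powers of two.

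*The induction.* Summing two geometric series, we have
$$CL\sum_{L\le K\le\ell XY}\Bigl(K^{-(1-\varepsilon)\alpha}+\bigl(K/(XY)\bigr)^{\varepsilon^2\alpha}\Bigr)\ll L^{1-(1-\varepsilon)\alpha}+L\,\ell^{\varepsilon^2\alpha}. \tag{5.5}$$
Choose first $L$ large and then $\ell$ small, so that the left side of (5.5) is at most $1/2$ for all $X,Y$. We claim that
$$M(X,Y)\le2CL\,G\,W(X,Y)^\alpha\qquad\text{whenever }XY\ge1 . \tag{5.6}$$
We use induction on $[\log_2(XY)]$. If $XY<2$, the sum in (5.4) is empty and the claim holds. In general, every term of that sum has $1\le XY/K\le XY/2$, so the induction hypothesis applies to it. By (5.3), raised to the power $\alpha$, and by the choice of $L$ and $\ell$, the second term of (5.4) is at most $\frac12\cdot2CL\,G\,W(X,Y)^\alpha$. This proves (5.6).

Since $W(r,r)=1$, we conclude that $M(r,r)\ll G$. $\square$

## 6. Bounds for the trigonometric sum

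**Lemma 6.1.** *Let $r,T\ge1$, and let $\psi$ and $\gamma$ be given by (1.2).*

(i) *For $0<t\le1/r$, we have $\psi(t)\ll q^{d/2}\min\{1,(tr^2)^{-d/2}\}$.*

(ii) *For $\beta>4/d$, we have $\displaystyle\int_{1/r}^T\psi(t)^\beta\,\frac{dt}t\ll q^{\beta d/2}\,r^{-2}(1+\ln T)$.*

(iii) *If $Q$ is irrational and $T$ is fixed, then $\gamma(r,T)\to0$ as $r\to\infty$.*

*Proof.* We use the notation of Section 5 with $\Lambda=Q\mathbb Z^d\times\pi\mathbb Z^d$. We first show that
$$\psi(t;r)^2\ll q^d\,\delta(t;r,r). \tag{6.1}$$
Let $V,V',Z$ be independent random vectors with distributions $\mu_r,\mu_r,\mu_r^{*2}$. The Cauchy–Schwarz inequality in $Z$ gives
$$\bigl|\mathbf E\,\mathrm e\{tQ[V+Z-a]\}\bigr|^2\le\mathbf E\,\mathrm e\bigl\{tQ[V+Z-a]-tQ[V'+Z-a]\bigr\}\le\mathbf E\,\bigl|\widehat{\mu_r}\bigl(2tQ(V-V')\bigr)\bigr|^2 .$$
The vector $V-V'$ lies in $B(2r)\cap\mathbb Z^d$ and takes each value with probability at most $r^{-d}$. Summing a geometric progression gives $|\widehat{\mu_r}(2\xi)|\ll\prod_j(1+r\operatorname{dist}(\xi_j,\pi\mathbb Z))^{-1}$. Hence
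$$\psi(t)^2\ll r^{-d}\sum_{\substack{(x,y)\in\Lambda\\ |x|_\infty\le2\sqrt d\,qr}}\ \prod_{j=1}^d\bigl(1+r|y_j-tx_j|\bigr)^{-2}.$$
Cover the range of $x$ by $\mathcal O(q^d)$ cubes of side $r$, and the range of $y-tx$ by the cubes $r^{-1}(n+[0,1]^d)$, $n\in\mathbb Z^d$. Now (6.1) follows from (5.1), since $\sum_n\prod_j(1+|n_j|)^{-2}<\infty$.

Distinct points of $Q\mathbb Z^d$, or of $\pi\mathbb Z^d$, are at distance at least $1$. So a cube of side $u$ contains $\mathcal O((1+u)^d)$ points of either lattice. Counting first $x$ and then $y$ gives
$$\delta(t;1,1)\ll1\qquad\text{for all }t. \tag{6.2}$$
Counting first $y$ and then $x$ gives, for $t>0$ and $X\ge1$,
$$\delta(t;X,X)\ll X^{-d}(1+tX)^d\Bigl(1+\frac1{tX}\Bigr)^d\ll\Bigl(t+\frac1{tX^2}\Bigr)^d . \tag{6.3}$$

(i) This follows from (6.1), (6.3) and $\psi\le1$, since $t\le(tr^2)^{-1}$.

(ii) Cover $[1/r,T]$ by the intervals $[1/(n+1),1/n]$ with $1\le n\le r$, and $[n,n+1]$ with $1\le n\le T$. On an interval of the first kind, apply Theorem 5.1 with $\rho=n$; there $\delta(t;n,n)\ll n^{-d}$ by (6.3). On an interval of the second kind, apply it with $\rho=1$ and use (6.2). We get
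$$\int_{1/r}^T\delta(t;r,r)^{\beta/2}\,\frac{dt}t\ll r^{-2}\Bigl(\sum_{n\ge1}n^{1-\beta d/2}+\sum_{n\le T}\frac1n\Bigr)\ll r^{-2}(1+\ln T).$$
It remains to use (6.1).

(iii) By (6.1) and compactness, it suffices to show that $\delta(t_n;r_n,r_n)\to0$ whenever $r_n\to\infty$, $1/r_n\le t_n\le T$ and $t_n\to t$. If $t=0$, this follows from (6.3).

Let $t>0$, and fix $X\ge1$. By (5.2), $\delta(t_n;r_n,r_n)\ll X^{-d}N(t_n;X,r_n)$ for large $n$. The points counted by $N(t_n;X,r_n)$ belong to a finite set independent of $n$, so for large $n$ they all satisfy $y=tx$. Each of them then has $x=Qm$ with
$$m\in\mathbb Z^d,\qquad |m|\le\sqrt d\,X,\qquad tQm\in\pi\mathbb Z^d .$$
These vectors $m$ span a proper subspace, since otherwise $tQ/\pi$ would have rational entries. A proper subspace projects injectively into some coordinate hyperplane, so there are $\mathcal O(X^{d-1})$ of them. Thus $\limsup_n\delta(t_n;r_n,r_n)\ll1/X$, and $X$ is arbitrary. $\square$
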